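# Genuine Multipartite Einstein-Podolsky-Rosen Steering at Exponentially Small Visibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genuine $N$-partite Einstein-Podolsky-Rosen (EPR) steering of a $q$-colorable graph state can be witnessed with $q$ local measurement settings, but these witnesses tolerate less than 50% of white noise, and about 15% for large qubit cluster states. We show that one more setting drives the tolerance to 100%, exponentially fast in $N$, for all connected graphs of bounded degree and every local dimension $d$. For cluster states we find the optimal trade-off between settings and noise. The least visibility that can be certified with $m$ settings is $d^{-\frac{m-2}{2(m-1)}N+o(N)}$, and the converse holds for arbitrary local measurements. With two settings the limit is exactly $1/2$. With unrestricted settings it is $d^{-N/2+o(N)}$, for genuine multipartite entanglement, steering and Bell nonlocality alike.

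---

Steering, which Schrödinger identified in 1935 [1], is now understood as the certification of entanglement when one side's devices are not trusted [2]. He and Reid extended it to correlations that involve all of $N$ parties [3]. Li *et al.* then constructed efficient witnesses for qudit graph states and tested them on a photonic cluster state [4]. For two-colorable graphs their white-noise tolerance approaches 50% as $d$ grows. For large qubit cluster states it is 14.6%.

Later criteria gain robustness by measuring the fidelity. They reach 31.7% for large qubit graph states [5], and 34.5% for Greenberger-Horne-Zeilinger (GHZ) states with $N+1$ settings [6]. For a fixed set of untrusted parties, Roy recently obtained exact thresholds, such as 36.9% for the five-cycle with specified measurements [7]. With all devices trusted, Jungnitsch *et al.* showed that genuine multipartite *entanglement* can survive noise approaching 100% [8]. Their linear-cluster witness requires the fidelity and works down to visibilities of order $N2^{-N/3}$. This leaves a question: given a graph state $|G\rangle$ and the noisy state

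$$\rho_v=v\,|G\rangle\langle G|+(1-v)\,\hat I/d^N, \tag{1}$$

how small can the visibility $v$ be if genuine $N$-partite steering is to be shown with $m$ settings?

Let party $k$ choose a label $y_k$ and obtain an outcome $a_k$, the intended measurement being $\{M^{(k)}_{a_k|y_k}\}$. A *setting* is a string $y=(y_1,\dots,y_N)$. We call a model *hybrid* if

$$P(a|y)=\sum_\lambda p_\lambda\,P_\lambda(a_A|y_A)\,\mathrm{Tr}\Big[\rho_\lambda\bigotimes_{k\in B}M^{(k)}_{a_k|y_k}\Big]. \tag{2}$$

The division into nonempty groups $A$ (untrusted) and $B$ (trusted) may depend on $\lambda$. The box $P_\lambda$ is defined for all combinations of labels and is only required to be no-signaling, as in the operational definition of multipartite nonlocality [9]. The preexisting-value models of Refs. [4–6] are special cases. So are biseparable states with arbitrary devices on one side of each cut.

Data show genuine $N$-partite steering if no hybrid model reproduces them on the measured settings. We write $v_m$ for the infimum of the visibilities at which this happens, over all experiments with at most $m$ settings and arbitrary local positive operator-valued measures (POVMs). The best noise tolerance is $1-v_m$.

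Throughout, $G=(V,E)$ is a connected graph with neighborhoods $\mathcal N(j)$ and maximum degree $\Delta$. With $\omega=e^{2\pi i/d}$, its graph state is $|G\rangle=d^{-N/2}\sum_z\omega^{\sum_{(i,j)\in E}z_iz_j}|z\rangle$. Our witness uses the same two bases as Ref. [4]: the computational basis, with outcome $z$, and the Fourier basis $d^{-1/2}\sum_k\omega^{-xk}|k\rangle$, with outcome $x$. An independent set $I$ defines a setting, with Fourier measurements on $I$ and computational ones elsewhere. It yields the syndromes

$$s_j=x_j+\sum_{i\in\mathcal N(j)}z_i \pmod d,\qquad j\in I. \tag{3}$$

These vanish for $|G\rangle$, and they are independent and uniform for white noise. A run *passes* if all its syndromes vanish. We put $\kappa=1-1/\sqrt d$.

We begin with a chain of $N=4n+1$ qudits and three settings.

- Setting 0 tests all odd sites. Let $\mathcal E_0$ be the event that the nonzero syndromes occupy exactly one odd site or two consecutive odd sites.
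- Setting 1 tests the $n$ even sites left of the center and the $n$ odd sites right of it. Let $\mathcal E_1$ be the event that the right half passes and the left half does not.
- Setting 2 and the event $\mathcal E_2$ are the mirror images of setting 1 and $\mathcal E_1$.

Every hybrid model obeys

$$\kappa\,P_0(\text{pass})\le P_0(\mathcal E_0)+P_1(\mathcal E_1)+P_2(\mathcal E_2). \tag{4}$$

Only *near misses* are penalized. A hybrid model that passes cannot avoid them, whereas white noise almost always fails on both halves. For white noise the right side equals

$$\eta=\frac{(2n+1)(d-1)+2n(d-1)^2}{d^{2n+1}}+\frac{2}{d^{n}}\Big(1-\frac1{d^{n}}\Big). \tag{5}$$

For $|G\rangle$ it is zero, so every noise fraction below $\kappa/(\kappa+\eta)$ is tolerated. For qubits the tolerances are as follows.

| $N$ | Ref. [4], two settings | Ref. [5], fidelity | Eq. (4), three settings |
|---|---|---|---|
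| 13 | 14.8% | 31.7% | 47.7% |
| 17 | 14.7% | 31.7% | 66.0% |
| 21 | 14.7% | 31.7% | 80.5% |
| 41 | 14.6% | 31.7% | 99.3% |

At fixed $v$ the violation tends to $\kappa v$. It is a combination of four probabilities, so the number of runs needed does not grow with $N$.

The construction applies to any connected graph. Choose independent sets $I_0,\dots,I_{m-1}$, and assign each vertex $i$ to a set $I_{t(i)}$ that contains it. In setting $t$, let $\mathcal E_t$ be the event that some vertex $i$ with $t(i)=t$ has a neighbor $j$ such that

$$s_i\ne0\quad\text{and}\quad s_l=0\ \text{ for all } l\in(I_0\cap I_t)\setminus\mathcal N(j).$$

Then every hybrid model satisfies

$$\kappa\,P_0(\text{pass})\le\sum_{t=0}^{m-1}P_t(\mathcal E_t). \tag{6}$$

Equation (4) is the case in which odd sites are assigned to $I_0$. Taking $I_0$ empty and the other sets to be the color classes gives back the kernel of Ref. [4]. A suitable nonempty $I_0$ gives, for every connected $q$-colorable graph,

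$$v_{q+1}\le \frac{N\Delta}{\kappa}\,d^{\,\Delta-\lfloor N/(q(\Delta+1)^2)\rfloor}. \tag{7}$$

This vanishes exponentially for graphs of bounded degree.

Our main result is that the witnesses (6) have the best possible exponent for cluster states. Take a rectangular lattice of any dimension with open boundaries, made of $L\ge2$ layers of $w$ sites, so that $N=Lw$. A chain has $w=1$. For all $d\ge2$ and $m\ge2$,

$$2^{1-m}d^{-2w}\ \le\ v_m\,d^{\,\theta_mN}\ \le\ 7m\,d^{\,2w},\qquad \theta_m=\frac{m-2}{2(m-1)}. \tag{8}$$

Thus $v_m=d^{-\theta_mN+o(N)}$ as $L\to\infty$. For chains, $v_m$ is determined up to a factor independent of $N$. It scales as $d^{-N/4}$ with three settings, as $d^{-N/3}$ with four, and as $d^{-3N/8}$ with five. The lower bound comes from an explicit model in which the untrusted parties only read out preexisting values. It therefore also limits every witness in the frameworks of Refs. [4–6].

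For $m=2$ the constant can be found too. For connected two-colorable graphs of bounded degree,

$$v_2\ge\tfrac12\quad\text{and}\quad v_2\to\tfrac12\ \text{ as }N\to\infty. \tag{9}$$

The 50% ceiling of Ref. [4] is therefore shared by all two-setting experiments. It is approached already by qubits, using the two settings of that work, and even against untrusted parties who communicate.

At the other extreme, let $v_\infty=\inf_m v_m$. Let $v_{\rm ent}$ and $v_{\rm Bell}$ be the thresholds for genuine multipartite entanglement and for genuine multipartite Bell nonlocality in the sense of Ref. [9]. For the same lattices,

$$\frac1{1+d^{(N+w)/2}}\le v_{\rm ent}\le v_\infty\le v_{\rm Bell}\le16N^2d^{\,2w-N/2}, \tag{10}$$

and also $v_\infty\le4Nd^{\,2w-N/2}$. All three thresholds are $d^{-N/2+o(N)}$. For entanglement alone, this improves the linear-cluster exponent $1/3$ of Ref. [8] to its exact value $1/2$. For Bell nonlocality it may be compared with the graph-state inequalities of Ref. [10], which need far fewer settings but do not have a vanishing threshold for chains in their linear-size form.

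Some condition on the graph is unavoidable. The qubit GHZ state, a star graph, is biseparable once the noise fraction reaches $1/[2(1-2^{-N})]$ [11]. For GHZ states with $d\ge3$, however, a variant of Eq. (6) again gives $v_3\to0$ exponentially.

The witness builds on earlier ideas. Testing pairs conditioned on the other parties' outcomes underlies conditional entanglement witnesses [12] and several Bell tests [13,14]. Treating few-error and many-error syndromes differently appears in Ref. [8]. To our knowledge, the reduction to $q+1$ settings, the converse in Eq. (8) and the exact exponents are new. All proofs are given in the Supplementary Material.

In conclusion, the white-noise robustness of genuine multipartite steering in cluster states is governed by the number of settings. Two settings stop at one half, three remove the barrier, and each further setting raises the exponent by a known amount. The gain concerns large systems and global white noise. We claim no improvement for the four-qubit experiment of Ref. [4] or for independent local noise. For $m\ge3$ we use no-signaling among the untrusted parties, and the trade-off without that condition remains open.

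---

## Supplementary Material

*Proof of the steering witness.*—Equation (6) is linear, so it suffices to treat one value of $\lambda$ in Eq. (2). Since $G$ is connected, some edge joins $i\in A$ to $j\in B$. Put

$$R=I_0\setminus\big(\mathcal N(i)\cup\mathcal N(j)\big).$$

Both $R\cup\{i\}$ and $R\cup\{j\}$ are independent sets. The model assigns probabilities to these two settings whether or not they are measured.

The two settings agree outside $\{i,j\}$. Let $c$ denote the outcomes there, which by no-signaling have the same distribution in both. Given $c$, party $j$ holds a state $\tau_c$ that does not depend on the choices at $i$ and $j$, and its outcome is independent of that of $i$.

In the first setting, for each outcome of $i$, exactly one value of $z_j$ gives $s_i=0$. In the second, for each outcome of $i$, exactly one value of $x_j$ gives $s_j=0$. The projectors onto a computational and a Fourier vector sum to an operator of norm $1+1/\sqrt d$. Hence

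$$P(s_i\ne0|c)+P(s_j\ne0|c)\ge\kappa. \tag{S1}$$

Let $H$ be the event that $s_l=0$ for all $l\in R$. No vertex of $R$ is adjacent to $i$ or $j$, so $H$ is determined by $c$. Summing over $c\in H$ gives

$$\kappa P(H)\le P(H,s_i\ne0)+P(H,s_j\ne0). \tag{S2}$$

It remains to pass to the measured settings. The syndromes on a set $S$ involve only Fourier outcomes on $S$ and computational outcomes on its neighbors. By no-signaling, their joint distribution is the same in every setting that tests $S$. Taking $S=R$ gives $P(H)\ge P_0(\text{pass})$.

Next let $R_i=(I_0\cap I_{t(i)})\setminus\mathcal N(j)$. Since $I_{t(i)}$ contains no neighbor of $i$, we have $R_i\subseteq R$. Taking $S=R_i\cup\{i\}$ gives

$$P(H,s_i\ne0)\le P_{t(i)}(s_{R_i}=0,\ s_i\neq0)\le P_{t(i)}(\mathcal E_{t(i)}).$$

The same holds with $i$ and $j$ exchanged. Adjacent vertices have $t(i)\ne t(j)$, so Eq. (6) follows.

With $I_0=\emptyset$, Eq. (6) bounds the kernel $W_N=\sum_{t=1}^qP_t(\text{pass})$ of Ref. [4] by $q-1+1/\sqrt d$. For $q=2$ this is the bound given there. For $q\ge3$ the threshold printed in Eq. (6) of Ref. [4] is not always valid, because our value is attained whenever $G$ has a leaf $i$.

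To see this, let $j$ be the neighbor of $i$ and let $A=\{i\}$ always declare 0. Let $|G'\rangle$ be the graph state with $i$ deleted, and give $B$ the normalized vector $|G'\rangle+\sqrt d\,|0\rangle\langle0|_j|G'\rangle$. Then $s_i$ and $s_j$ each vanish with probability $(1+1/\sqrt d)/2$, and all other syndromes vanish surely. For a qubit triangle with a pendant vertex this gives $2.707$, above the printed $2.673$.

*Robustness of the steering witness.*—Let $\eta$ be the white-noise value of the right side of Eq. (6). The state $\rho_v$ violates Eq. (6) whenever $\kappa v>(1-v)\eta$. Therefore

$$v_m\le\eta/(\kappa+\eta)\le\eta/\kappa,\qquad 1/\kappa<3.5. \tag{S3}$$

To prove Eq. (7), extend the color classes to maximal independent sets $I_1,\dots,I_q$, and assign each vertex according to its color. Each $I_t$ has at least $N/(\Delta+1)$ vertices. Put $n=\lfloor N/(q(\Delta+1)^2)\rfloor$.

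Pick $n$ vertices from each $I_t$, one at a time, avoiding the earlier picks and their neighbors. This is possible because fewer than $qn(\Delta+1)\le N/(\Delta+1)$ vertices are ever excluded. The picks form an independent set $I_0$ with $|I_0\cap I_t|\ge n$.

The event $\mathcal E_0$ is empty. Each of the at most $N\Delta$ ordered edges $(i,j)$ contributes an event that forces at least $n-\Delta$ syndromes to vanish. Hence $\eta\le N\Delta\,d^{\Delta-n}$, which proves Eq. (7).

For the upper bound in Eq. (8), let $I_0=Y$ be the larger color class of the lattice, and assign its vertices to $I_0$. Then $|Y|\ge N/2$, and $\Delta\le w+1\le2w$. Divide the layers into $m-1$ consecutive groups, possibly empty, of at most $\lceil L/(m-1)\rceil$ layers each. Let $T_t$ be the vertices of group $t$ outside $Y$, and assign them to

$$I_t=T_t\cup\big(Y\setminus\mathcal N(T_t)\big).$$

Two adjacent layers contain exactly $w$ vertices of $Y$, so $\ell$ consecutive layers contain at most $(\ell+1)w/2$. The set $\mathcal N(T_t)$ lies within at most $L/(m-1)+3$ consecutive layers. Thus

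$$|I_0\cap I_t|\ge\frac N2-\frac N{2(m-1)}-2w=\theta_mN-2w.$$

For $i\in T_t$, a neighbor $j$ lies in $Y$ and has no neighbors in $Y$. So $\mathcal E_t$ forces every syndrome on $I_0\cap I_t$ to vanish, and its white-noise probability is at most $d^{2w-\theta_mN}$.

For $\mathcal E_0$, a union bound over $j\notin Y$ gives at most $(N/2)\,d^{\Delta-N/2}$. Applying $\xi\le d^{\xi}$ with $\xi=N/(2(m-1))$ bounds this by $(m-1)d^{2w-\theta_mN}$. Altogether $\eta\le2(m-1)d^{2w-\theta_mN}$, and Eq. (S3) gives the claim.

If each $T_t$ is instead a single vertex, the same estimates give $\eta\le Nd^{\Delta-N/2}$. Hence $v_\infty\le4Nd^{2w-N/2}$.

*Optimality for a given number of settings.*—We prove the following statement. Suppose a pure state of $N\ge2$ qudits has two disjoint sets of sites, $C_1$ and $C_2$, each with a maximally mixed reduced state. Suppose they cover all but $\delta$ sites. Then

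$$v_m\ge2^{1-m}/\Lambda,\qquad\Lambda=d^{\,\theta_mN+1+\delta}. \tag{S4}$$

For the lattice, take $C_1$ and $C_2$ to be the odd and the even layers among the first $2\lfloor L/2\rfloor$. Then $\delta\le w$. The off-diagonal elements of the reduced state on a set $C$ vanish if the map

$$z_C\mapsto\Big(\sum_{i\in\mathcal N(k)\cap C}z_i \bmod d\Big)_{k\notin C}$$

is injective. For $C_2$ it can be inverted layer by layer, starting from layer 1. For $C_1$ one starts from layer $2\lfloor L/2\rfloor$. So Eq. (S4) implies the lower bound in Eq. (8).

To prove Eq. (S4), fix any $m$ settings of local POVMs. Write $P_G$ for the statistics of the pure state. White noise gives $U=\prod_ku_k$, where $u_k(a_k|y_k)=\mathrm{Tr}\,M^{(k)}_{a_k|y_k}/d$.

*Step 1: a family of hybrid models.* A *pattern* $\pi$ gives each site either one of its labels, the symbol $*$, or the symbol $\circ$. We always take $\pi_1=*$. Order the entries by $\circ<\text{label}<*$, with distinct labels incomparable. Meets $\wedge$ and joins $\vee$ are taken site by site, so two distinct labels have meet $\circ$ and join $*$.

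Let $B$, $W$ and $D$ be the sites carrying $*$, a label and $\circ$, respectively. If $B\neq V$, define a hybrid model $Q_\pi$ as follows.

The source measures each $k\in W$ with the POVM $\pi_k$, obtaining outcomes $b=(b_k)$. It discards $D$ and sends the remaining qudits to the trusted parties $B$. A party $k\in W$ reports $b_k$ when asked for $\pi_k$. In all other cases, untrusted parties report independent samples from $u_k$, which can be drawn in advance. Then

$$Q_\pi(a|y)=P_G(a_S|y_S)\prod_{k\notin S}u_k(a_k|y_k),\qquad S=\{k:y_k\le\pi_k\}. \tag{S5}$$

*Step 2: merging the settings.* Let $r(\pi)$ be the number of entries $*$ minus the number of entries $\circ$, counted on sites $2,\dots,N$. The function $r$ is increasing, and a check at each site gives

$$r(\pi\wedge\pi')+r(\pi\vee\pi')=r(\pi)+r(\pi'). \tag{S6}$$

Put $h=(N-1)/(m-1)$. Start with a list of the $m$ settings, with their first entries replaced by $*$. Each has $r=0$. While two members of the list satisfy $r(\pi\wedge\pi')>-h$, replace them by their join.

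By Eq. (S6) and induction, a member formed from $t\ge2$ settings has $r<(t-1)h\le N-1$. The final list $\pi^1,\dots,\pi^\mu$, with $\mu\le m$, therefore has three properties:

1. No member consists only of $*$.
2. Every measured setting lies below some member.
3. Every meet of two or more members has $r\le-h$.

*Step 3: meets are dominated by noise.* We claim that if $r(\pi)\le-h$, then $\Lambda U-Q_\pi$ is a nonnegative multiple of a hybrid model.

Let $\sigma_b$ be the unnormalized state of $B$ in Step 1, and write $u(b)=\prod_{k\in W}u_k(b_k|\pi_k)$. Let $C$ be $C_1$ or $C_2$. Up to an isometry on the complement of $C$, the pure state is a product of $|C|$ maximally entangled pairs.

Measuring one half of such a pair with an effect $M$ leaves $M^{\mathsf T}/d$, whose norm is at most $\mathrm{Tr}M/d$. Discarding that half leaves $\hat I/d$. After these operations on $C$, the remaining operator is therefore at most $u(b_{W\cap C})\,d^{-|D\cap C|}\,\hat I$.

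The operations outside $C$ form a positive map that takes $\hat I$ to $d^{|(W\cup D)\setminus C|}\,u(b_{W\setminus C})\,\hat I_B$. Hence

$$\sigma_b\le d^{\,N-|W\cap C|-2|D\cap C|}\;u(b)\,\hat I_B/d^{|B|}. \tag{S7}$$

Now $|W|+2|D|=N-1-r(\pi)\ge N-1+h$. One of $C_1$ and $C_2$ therefore has

$$|W\cap C|+2|D\cap C|\ge(N-1+h)/2-\delta.$$

For this choice, the exponent in Eq. (S7) is at most $\theta_m(N-1)+1+\delta\le\log_d\Lambda$.

If $\sigma_b$ is replaced by $u(b)\hat I_B/d^{|B|}$, the model of Step 1 produces $U$. The positive operators $\Lambda u(b)\hat I_B/d^{|B|}-\sigma_b$, with the same responses, thus produce $\Lambda U-Q_\pi$. This proves the claim.

*Step 4: inclusion and exclusion.* For a nonempty $T\subseteq\{1,\dots,\mu\}$, let $Q_T$ be the model of the pattern $\bigwedge_{c\in T}\pi^c$.

Take a measured setting $y$, and choose $c$ with $y\le\pi^c$. By Eq. (S5), at this setting $Q_{\{c\}}=P_G$, and $Q_{T\cup\{c\}}=Q_T$ for every nonempty $T$. All other terms cancel in pairs, so on every measured setting

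$$P_G=\sum_{T\ne\emptyset}(-1)^{|T|+1}Q_T.$$

Let $n_e\le2^{m-1}-1$ be the number of nonempty sets $T$ of even size. On the measured settings,

$$vP_G+(1-v)U=v\!\!\sum_{|T|\ \rm odd}\!\!Q_T+v\!\!\sum_{|T|\ \rm even}\!\!(\Lambda U-Q_T)+(1-v-vn_e\Lambda)\,U. \tag{S8}$$

If $v\le2^{1-m}/\Lambda$, the last coefficient is nonnegative. By Steps 1–3, every term is then a nonnegative multiple of a hybrid model. The weights sum to one because the left side is normalized. This proves Eq. (S4), and with it Eq. (8).

*Two settings.*—We first show $v_2\ge1/2$. If the two settings share a label at some site, that site can be measured in advance, and the data are hybrid for every $v$.

Otherwise we use the guessing strategy known from loss-tolerant steering [15]. Take $B=\{1\}$, choose one of the two settings at random, and measure sites $2,\dots,N$ of $|G\rangle$ in it. The untrusted parties report these outcomes if asked for that setting, and noise samples otherwise. Qudit 1 is maximally mixed, so the result is $(P_G+U)/2$. Mixing with $U$ covers all $v\le1/2$.

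For the limit, use the construction of Eq. (7) with $q=2$, but do not measure $I_0$. Put $J_t=I_0\cap I_t$, so that $I_0=J_1\cup J_2$. In any hybrid model, the union bound and no-signaling give

$$P_0(\text{pass})\ge P_1(s_{J_1}=0)+P_2(s_{J_2}=0)-1.$$

Equation (6) then yields the two-setting witness

$$\kappa\,\big[P_1(s_{J_1}=0)+P_2(s_{J_2}=0)-1\big]\le P_1(\mathcal E_1)+P_2(\mathcal E_2). \tag{S9}$$

It is violated for $v>\frac12+\eta/(2\kappa)$. Since $\eta\le N\Delta\,d^{\Delta-n}\to0$, Eq. (9) follows.

The two settings differ at every site. Any joint response of $A$ to them, even a signaling one, can thus be written as a list of preexisting values. So Eq. (S9) also holds when the untrusted parties communicate.

*Entanglement and Bell nonlocality.*—Biseparable states give hybrid models. Hybrid models are in turn mixtures of products of two no-signaling boxes, whose exclusion defines genuine multipartite nonlocality [9]. This gives the middle inequalities in Eq. (10).

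For the first inequality, $|G\rangle$ is maximally entangled between $C_1$ and its complement, with Schmidt rank $K=d^{|C_1|}\ge d^{(N-w)/2}$. On a $K\times K$ space with maximally entangled projector $\Phi$, the operator $\alpha\Phi+\beta\hat I$ is separable for $0\le\alpha\le K\beta$ [16]. The rest of the white noise is a product operator. Hence $\rho_v$ is separable across this cut whenever $v/(1-v)\le Kd^{-N}$, which gives the bound.

For the last inequality we use the chained Bell test [17]. On $d^{-1/2}\sum_k|kk\rangle$, let the two sides measure in the bases $\{d^{-1/2}\sum_k\omega^{\pm k(a+\phi)}|k\rangle\}_a$, with opposite signs. The values $\phi=0,\frac1{2M},\frac2{2M},\dots,1$ alternate between the sides.

Consecutive bases give equal outcomes with probability at least $\sin^2(\pi/2M)/(\pi/2M)^2\ge1-\pi^2/(12M^2)$. The basis $\phi=1$ is the basis $\phi=0$ with its labels shifted by one. So no assignment of values satisfies all $2M$ equalities, while their quantum failure probabilities sum to at most $\pi^2/(6M)$.

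Take $M=4N$ and $I_0=Y$. For each edge $e=(i,j)$ of a spanning tree, define $R$ and $H_e=H$ as in the proof of Eq. (6), and measure the other sites as there. Here $|R|\ge N/2-\Delta$.

On $|G\rangle$ these measurements leave $i$ and $j$ maximally entangled. The state of the pair is determined by $g\in\mathbb Z_d^2$, the two sums of computational outcomes over their other neighbors. For each $g$, include the settings of the chained test adapted to that state. Every mixture of products of two no-signaling boxes obeys

$$P_0(\text{pass})\le\sum_e\sum_g\sum_{\ell=1}^{2M}P(H_e,\ g,\ \text{equality }\ell\text{ fails}). \tag{S10}$$

Indeed, in each component some tree edge crosses the cut. Given the other outcomes, its endpoints respond independently, so their failure probabilities sum to at least one. That edge alone contributes at least $P(H_e)\ge P_0(\text{pass})$.

For $|G\rangle$, the left side of Eq. (S10) is 1 and the right side is at most $N\pi^2/(6M)<1/2$. For white noise, the right side is at most $8N^2d^{\Delta-N/2}$. Thus Eq. (S10) is violated for $v>16N^2d^{\Delta-N/2}$, which completes Eq. (10).

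*High-dimensional GHZ states.*—Consider $d^{-1/2}\sum_k|k\rangle^{\otimes N}$ with $d\ge3$ and $N\ge3$. As in entanglement criteria for such states [18], we use a two-level subspace. Let $X'$ be the basis $\{|+\rangle,|-\rangle,|2\rangle,\dots,|d-1\rangle\}$, with $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$. Call the outcomes $\pm$ *low*.

Put $n=\lfloor(N-1)/2\rfloor$, $V_1=\{1,\dots,n+1\}$ and $V_2=\{n+1,\dots,N\}$. Setting 0 measures $X'$ everywhere. Setting $t=1,2$ measures the computational basis on $V_t$ and $X'$ elsewhere.

Let $\mathcal F_0$ be the event that at least $N-2$ outcomes are low, without all of them being low with product $+$. For $t=1,2$, let $\mathcal F_t$ be the event that all outcomes outside $V_t$ are low and those on $V_t$ are not all equal. Every hybrid model obeys

$$\big(1-1/\sqrt2\big)\,P_0(\text{all low})\le P_0(\mathcal F_0)+P_1(\mathcal F_1)+P_2(\mathcal F_2). \tag{S11}$$

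To prove this, take consecutive parties $i$ and $j$ on opposite sides of the cut. Both lie in one $V_t$. Let $H$ be the event that the other $N-2$ parties measure $X'$ and obtain low outcomes.

Given those outcomes, consider the two tests "both low, with total product $+$" and "$z_i=z_j$". Since $|\langle\pm|z\rangle|\le1/\sqrt2$, the argument for Eq. (S1) shows that their failure probabilities sum to at least $1-1/\sqrt2$. The event $H$ together with failure of the first test implies $\mathcal F_0$. By no-signaling, $H$ together with $z_i\ne z_j$ has probability at most $P_t(\mathcal F_t)$. Finally, $P(H)\ge P_0(\text{all low})$, and Eq. (S11) follows.

For the GHZ state, $P_0(\text{all low})=2/d$ and none of the events $\mathcal F_t$ occurs. Bounding their white-noise probabilities gives

$$v_3\le\frac{d}{2-\sqrt2}\Big[2\Big(\frac2d\Big)^{n}+\binom N2\Big(\frac2d\Big)^{N-2}\Big], \tag{S12}$$

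which tends to zero exponentially in $N$.

---

**References**

[1] E. Schrödinger, Proc. Cambridge Philos. Soc. **31**, 555 (1935).

[2] H. M. Wiseman, S. J. Jones, and A. C. Doherty, Phys. Rev. Lett. **98**, 140402 (2007).

[3] Q. Y. He and M. D. Reid, Phys. Rev. Lett. **111**, 250403 (2013).

[4] C.-M. Li, K. Chen, Y.-N. Chen, Q. Zhang, Y.-A. Chen, and J.-W. Pan, Phys. Rev. Lett. **115**, 010402 (2015); arXiv:1501.01452.

[5] H. Lu *et al.*, Phys. Rev. Lett. **124**, 180503 (2020); arXiv:1903.07858.

[6] W.-T. Kao *et al.*, arXiv:2303.17771.

[7] P. Roy, arXiv:2612.17196.

[8] B. Jungnitsch, T. Moroder, and O. Gühne, Phys. Rev. Lett. **106**, 190502 (2011); Phys. Rev. A **84**, 032310 (2011).

[9] R. Gallego, L. E. Würflinger, A. Acín, and M. Navascués, Phys. Rev. Lett. **109**, 070401 (2012); J.-D. Bancal, J. Barrett, N. Gisin, and S. Pironio, Phys. Rev. A **88**, 014102 (2013).

[10] O. Makuta, F. Baccari, and R. Augusiak, arXiv:2610.13609.

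[11] O. Gühne and M. Seevinck, New J. Phys. **12**, 053002 (2010).

[12] A. Rodriguez-Blanco, A. Bermudez, M. Müller, and F. Shahandeh, arXiv:2010.02941.

[13] M. L. Almeida, D. Cavalcanti, V. Scarani, and A. Acín, Phys. Rev. A **81**, 052111 (2010).

[14] F. J. Curchod, M. L. Almeida, and A. Acín, New J. Phys. **21**, 023016 (2019).

[15] A. J. Bennet *et al.*, Phys. Rev. X **2**, 031003 (2012).

[16] M. Horodecki and P. Horodecki, Phys. Rev. A **59**, 4206 (1999).

[17] J. Barrett, A. Kent, and S. Pironio, Phys. Rev. Lett. **97**, 170409 (2006).

[18] M. Huber, F. Mintert, A. Gabriel, and B. C. Hiesmayr, Phys. Rev. Lett. **104**, 210501 (2010).
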